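\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\{#1\}_{s\in\omega}}
\newcommand{\rK}{\mathrm{rK}}
\newcommand{\ml}{Martin-L\"of}

\title{Full speedability, predictability and randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Fang, Merkle and Titov proved that a d.c.e.\ real has \emph{some} speedable d.c.e.\ approximation if and only if it is not \ml{} random. They left open for which d.c.e.\ reals \emph{all} such approximations are speedable, and asked for a randomness notion that characterizes the speedable left-c.e.\ reals.

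We solve both problems. A left-c.e.\ real $\alpha$ is speedable if and only if a partial computable rule can select infinitely many bits, all equal to~$1$, from the binary expansion of $\alpha$ or of $\alpha+1/3$. This determines all reals that have a nonspeedable computable approximation. We also show that the equivalence of nonrandomness and speedability extends to full speedability and to left-c.e.\ approximations if reals are taken up to $\rK$-equivalence, and that the best one-step speed-up of a d.c.e.\ real is given by its randomness deficiency. Finally, we compare speedability with Schnorr randomness and partial computable randomness, and answer two questions of H\"olzl, Janicki, Merkle and Stephan.
\end{abstract}

\section{Introduction}

\subsection{Speedability}
A \emph{computable approximation} of a real is a computable sequence of rationals with that real as its limit. It is called \emph{left-c.e.}\ if it is nondecreasing, \emph{right-c.e.}\ if it is nonincreasing, and \emph{d.c.e.}\ if its total variation is finite. The same names are used for the limits, and \emph{c.a.}\ abbreviates computably approximable. An \emph{order} is an unbounded nondecreasing function on $\mathbb N$. We use the terminology of~\cite{BFMT}, which extends that of Merkle and Titov~\cite{MT}.

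\begin{definition}
Let $0\le\rho<1$. A computable approximation $\seq{a_s}$ of an irrational $\alpha$ is \emph{$\rho$-speedable} if some computable order $f$ satisfies
\[
\liminf_{s\to\infty}\left|\frac{\alpha-a_{f(s)}}{\alpha-a_s}\right|\le\rho .
\]
Approximations of rationals count as $\rho$-speedable. \emph{Speedable} means $\rho$-speedable for some $\rho<1$.

Let $\mathsf X$ be left-c.e., d.c.e.\ or c.a. An $\mathsf X$ real is \emph{$\mathsf X$ ($\rho$-)speedable} if one of its $\mathsf X$ approximations is ($\rho$-)speedable, and \emph{strongly} so if one can take $f(s)=s+1$. It is \emph{fully $\mathsf X$ speedable} if every one of its $\mathsf X$ approximations is speedable. When $\mathsf X$ is omitted, left-c.e.\ is meant.
\end{definition}

\subsection{Speedability and randomness}
Random means \ml{} random unless stated otherwise. The basic facts about left-c.e.\ reals are in~\cite{MT}. Part~(b) below also follows from the limit theorem of Barmpalias and Lewis-Pye~\cite{BLP}.

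\begin{theorem}[Merkle and Titov]\label{thm:MT}
Let $\alpha$ be an irrational speedable left-c.e.\ real.
\begin{enumerate}
\item[(a)] Every left-c.e.\ approximation of $\alpha$ is speedable. For each $\rho\in(0,1)$ there is a strictly increasing one with $\alpha-a_s\le\rho(\alpha-a_{s-1})$ for infinitely many $s$.
\item[(b)] $\alpha$ is not random.
\end{enumerate}
\end{theorem}

H\"olzl and Janicki~\cite{HJ} showed that the converse of~(b) fails. Barmpalias, Fang, Merkle and Titov~\cite[Theorem~2.1 and Lemma~2.4]{BFMT} recovered it by admitting d.c.e.\ approximations. An approximation is \emph{two-sided} if it has infinitely many terms on each side of its limit.

\begin{theorem}[Barmpalias, Fang, Merkle and Titov]\label{thm:BFMT}
\leavevmode
\begin{enumerate}
\item[(a)] For a d.c.e.\ real, nonrandomness, d.c.e.\ speedability and strong d.c.e.\ $0$-speedability are equivalent.
\item[(b)] Two-sided computable approximations are speedable.
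\end{enumerate}
\end{theorem}

Full speedability is absent from~(a), and the example in~\cite{HJ} shows that it cannot simply be added. This led to the following problem~\cite[Question~3 and the discussion after it]{BFMT}.

\begin{question}\label{q:char}
Is there a randomness notion that separates the nonspeedable left-c.e.\ reals from the speedable ones? Which d.c.e.\ reals are fully d.c.e.\ speedable?
\end{question}

A first step was taken in~\cite{BFMT}, where speedability is expressed by Solovay tests whose left endpoints approximate the real with prescribed increments.

H\"olzl, Janicki, Merkle and Stephan~\cite{HJMS} studied the strongly $0$-speedable reals, which they call superspeedable. They proved that not all speedable reals are of this kind, and that some Schnorr random reals are. Two regions of their diagram~\cite[Figure~1]{HJMS} were left open.

\begin{question}\label{q:schnorr}
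Is there a Schnorr random left-c.e.\ real that is neither random nor speedable? Is there one that is speedable but not strongly $0$-speedable?
\end{question}

\subsection{Definition of predictability}
A \emph{selection rule} is a partial computable function $S$ from binary strings to $\{0,1\}$. It \emph{selects} $\sigma$ if $S(\sigma)=1$. A prefix of a real is a prefix of the binary expansion of its fractional part.

\begin{definition}
A real $\alpha$ is \emph{$1$-predictable} if there is a selection rule that is defined on all prefixes of $\alpha$ and selects infinitely many of them, such that each selected prefix is followed in $\alpha$ by the bit~$1$. The real $\alpha$ is \emph{unpredictable} if $\alpha+q$ is not $1$-predictable for any rational $q$.
\end{definition}

The first notion is a one-sided form of Tadaki's strong predictability~\cite{Tad}, where either bit may be predicted. The second is a weak randomness notion in the style of von Mises, and it makes no reference to approximations. Every random real is unpredictable, because its rational translates are random.

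\subsection{Our results and outline of the paper}
In Section~\ref{sec:full} we answer Question~\ref{q:char}. A left-c.e.\ real is nonspeedable if and only if it is unpredictable (Theorem~\ref{thm:char}). A d.c.e.\ real $\gamma$ is fully d.c.e.\ speedable if and only if neither $\gamma$ nor $1-\gamma$ is an unpredictable left-c.e.\ real, and the same holds for c.a.\ reals and approximations (Theorem~\ref{thm:full}).

In Section~\ref{sec:complexity} we strengthen Theorem~\ref{thm:BFMT}(a) in two directions. First, a d.c.e.\ real is nonrandom if and only if it is $\rK$-equivalent to a fully d.c.e.\ speedable real, and a left-c.e.\ real is nonrandom if and only if it is $\rK$-equivalent to a speedable one (Theorem~\ref{thm:rK}). The latter statement becomes false with $0$-speedable in place of speedable (Theorem~\ref{thm:schnorr}). Second, we determine up to a constant factor how much a d.c.e.\ approximation can gain in one step (Theorem~\ref{thm:rate}).

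In Section~\ref{sec:pcr} we construct two partial computably random left-c.e.\ reals. One is strongly $0$-speedable, and the other is neither random nor speedable (Theorem~\ref{thm:pcr}). Together with Theorem~\ref{thm:schnorr}, this answers both parts of Question~\ref{q:schnorr} positively.

These results also show that none of the usual notions answers Question~\ref{q:char}. Let $\mathcal R$ be a class whose left-c.e.\ members are exactly the nonspeedable ones. By Theorem~\ref{thm:rK} and the example in~\cite{HJ}, membership in $\mathcal R$ is not determined by the function $n\mapsto K(\alpha\uh n)$ up to an additive constant. By Theorem~\ref{thm:pcr}, $\mathcal R$ does not contain all partial computably random reals. Nor is $\mathcal R$ contained in the Schnorr random reals, since the example in~\cite{HJ} is not Schnorr random, as noted in~\cite{HJMS}.

One case of the comparison remains open. We do not know whether a computably random left-c.e.\ real can be speedable without being $0$-speedable. We show that a Schnorr random one can, and that a partial computably random one cannot.

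\subsection{Notation}
For background and the standard results used below, see~\cite{DH,Nies}. Speedability is unaffected by rational translations and by changing finitely many terms of an approximation. So we allow arbitrary rational terms, and assume that reals and terms lie in $[0,1)$ when convenient.

The empty string is $\lambda$. The prefix and proper prefix relations are $\preceq$ and $\prec$. Bits are numbered from $1$, and $\alpha\uh n$ is the prefix of $\alpha$ of length $n$. Expansions of dyadic rationals end in zeros. We put $I_\sigma=[0.\sigma,\,0.\sigma+2^{-|\sigma|})$, and $|I|$ is the length of an interval $I$.

Prefix-free complexity is denoted by $K$. Reals $\alpha$ and $\beta$ are \emph{$\rK$-equivalent}~\cite{DHL} if $K(\alpha\uh n\mid\beta\uh n)$ and $K(\beta\uh n\mid\alpha\uh n)$ are both bounded. In this case $K(\alpha\uh n)=K(\beta\uh n)+O(1)$, so by the Levin--Schnorr theorem $\alpha$ is random if and only if $\beta$ is.

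A \emph{partial computable martingale} is a partial computable function $M$ from strings to nonnegative rationals such that, whenever $M(\sigma0)$ or $M(\sigma1)$ is defined, so are all terms of the equation $2M(\sigma)=M(\sigma0)+M(\sigma1)$, and the equation holds. A real is \emph{partial computably random} if every such $M$ that is defined on all its prefixes is bounded on them. We use Schnorr's characterization that $\alpha$ is \emph{Schnorr random} if and only if $M(\alpha\uh n)<h(n)$ for almost all $n$, for every total computable martingale $M$ with positive rational values and every computable order $h$. Partial computable randomness implies Schnorr randomness.

\section{Full speedability}\label{sec:full}

\subsection{Left-c.e.\ speedability and predictability}

\begin{theorem}\label{thm:char}
The following conditions on a left-c.e.\ real $\alpha$ are equivalent.
\begin{enumerate}
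\item[(i)] $\alpha$ is speedable.
\item[(ii)] At least one of $\alpha$ and $\alpha+1/3$ is $1$-predictable.
\item[(iii)] $\alpha$ is not unpredictable.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:third} below gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i), apply Lemma~\ref{lem:pred} to a $1$-predictable translate of $\alpha$.
\end{proof}

The first lemma extends the result of~\cite{HJMS} that left-c.e.\ reals with a nonimmune expansion are speedable.

\begin{lemma}\label{lem:pred}
Every $1$-predictable left-c.e.\ real is speedable.
\end{lemma}

\begin{proof}
Let $S$ witness that $\alpha$ is $1$-predictable. We may assume that $\alpha\in(0,1)$ is irrational. Subtracting $2^{-s}$ from a left-c.e.\ approximation and replacing negative terms by $0$, we get a left-c.e.\ approximation $\seq{a_s}$ with $\alpha-a_s>2^{-s}$ for almost all $s$.

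Put $f(-1)=0$, and let $f(s)$ be the least $t>\max\{s,f(s-1)\}$ with the following property: for each $\sigma\prec a_t$ of length at most $s$, the computation $S(\sigma)$ halts within $t$ steps, and $\sigma1\prec a_t$ if $\sigma$ is selected. All large $t$ have this property, since they satisfy $a_t\uh(s+1)=\alpha\uh(s+1)$. Hence $f$ is a computable order.

Let $\sigma$ be a sufficiently long selected prefix of $\alpha$, and let $s$ be the last index with $a_s<0.\sigma$. Note that $s$ tends to infinity with $|\sigma|$. We have $2^{-s-1}<\alpha-a_{s+1}<2^{-|\sigma|}$, so $|\sigma|\le s$. From $0.\sigma\le a_{f(s)}<\alpha$ we get $\sigma\prec a_{f(s)}$, and therefore $\sigma1\prec a_{f(s)}$. Thus
\[
\alpha-a_{f(s)}<2^{-|\sigma|-1}<a_{f(s)}-a_s ,
\]
and the approximation is $\frac12$-speedable.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\seq{a_s}$ be a left-c.e.\ approximation of an irrational $\alpha\in(0,1)$ that is not $1$-predictable. Then for almost all $s$ there is no $\sigma\prec\alpha$ with $a_{s-1}<0.\sigma$ and $0.\sigma1\le a_s$.
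\end{lemma}

\begin{proof}
On input $\sigma$, search for the least $t$ with $a_t\ge0.\sigma$, and select $\sigma$ if $a_t\ge0.\sigma1$. This rule is defined on all prefixes of $\alpha$, and every selected prefix is followed by $1$. So it selects only finitely many prefixes. If $s$ and $\sigma$ are as in the statement, then the search on $\sigma$ returns $t=s$ and $\sigma$ is selected. Hence there are only finitely many such $s$.
\end{proof}

For the converse of Lemma~\ref{lem:pred} we use the classical device of shifting the dyadic grid by $1/3$.

\begin{lemma}\label{lem:third}
If $\alpha$ is a speedable left-c.e.\ real, then $\alpha$ or $\alpha+1/3$ is $1$-predictable.
\end{lemma}

\begin{proof}
If $\alpha$ is rational, then one of the two reals is not dyadic. Its expansion is computable and has infinitely many ones, so it is $1$-predictable.

Let $\alpha\in(0,1)$ be irrational, and suppose that neither real is $1$-predictable. By Theorem~\ref{thm:MT}, fix a left-c.e.\ approximation with $\alpha-a_s\le2^{-9}(\alpha-a_{s-1})$ for infinitely many $s$. Take a large such $s$, and choose $n$ with $2^{-n}\le\alpha-a_{s-1}<2^{-n+1}$. Then $\alpha-a_s<2^{-n-8}$.

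At most one of the bits of $\alpha$ at positions $n+1,\dots,n+8$ is $1$. Indeed, suppose that there are ones at positions $m<m'$ in this range, and let $\sigma=\alpha\uh(m-1)$. Then
\[
0.\sigma>\alpha-2^{-n}\ge a_{s-1}\qquad\text{and}\qquad 0.\sigma1\le\alpha-2^{-m'}<a_s ,
\]
contrary to Lemma~\ref{lem:cross}. The same argument, with the same $s$ and $n$, applies to the fractional part of $\alpha+1/3$ and the translated approximation.

So at least six of the eight positions carry $0$ in both expansions. These positions form at most three runs, so two of them, say $m+1$ and $m+2$, are consecutive. The fractional parts of $2^m\alpha$ and $2^m(\alpha+1/3)$ then both lie in $[0,1/4)$. This is impossible, because $2^m/3$ is at distance $1/3$ from the nearest integer.
\end{proof}

\subsection{Full d.c.e.\ and c.a.\ speedability}

\begin{theorem}\label{thm:full}
The following conditions on a c.a.\ real $\gamma$ are equivalent.
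\begin{enumerate}
\item[(i)] $\gamma$ is fully c.a.\ speedable.
\item[(ii)] Neither $\gamma$ nor $1-\gamma$ is an unpredictable left-c.e.\ real.
\end{enumerate}
If $\gamma$ is d.c.e., they are also equivalent to full d.c.e.\ speedability of $\gamma$.
\end{theorem}

\begin{proof}
If (ii) fails, then by Theorem~\ref{thm:char} the real $\gamma$ has a monotone computable approximation that is not speedable. So $\gamma$ is neither fully c.a.\ nor fully d.c.e.\ speedable.

Now assume (ii), and let $\seq{a_s}$ be a computable approximation of $\gamma$. We may assume that $\gamma$ is irrational and, by Theorem~\ref{thm:BFMT}(b), that the approximation is not two-sided. By symmetry and after changing finitely many terms, $a_s<\gamma$ for all $s$. Then $b_s=\max\{a_0,\dots,a_s\}$ defines a left-c.e.\ approximation of $\gamma$. By (ii) and Theorems~\ref{thm:char} and~\ref{thm:MT}, it is speedable via some $f$. Let $g(s)$ be the least $t$ with $a_t=b_{f(s)}$. Then $g$ is a computable order, and
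\[
\frac{\gamma-a_{g(s)}}{\gamma-a_s}\le\frac{\gamma-b_{f(s)}}{\gamma-b_s}.
\]
So $\seq{a_s}$ is speedable. This proves (i), which implies full d.c.e.\ speedability if $\gamma$ is d.c.e.
\end{proof}

\section{Speedability and initial segment complexity}\label{sec:complexity}

\subsection{Speedability up to rK-equivalence}

\begin{theorem}\label{thm:rK}
The following conditions on a d.c.e.\ real $\gamma$ are equivalent.
\begin{enumerate}
\item[(i)] $\gamma$ is nonrandom.
\item[(ii)] $\gamma$ is $\rK$-equivalent to a fully d.c.e.\ speedable real.
\end{enumerate}
If $\gamma$ is left-c.e., they are also equivalent to the following.
\begin{enumerate}
\item[(iii)] $\gamma$ is $\rK$-equivalent to a speedable left-c.e.\ real.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rK$-equivalence preserves randomness, Theorem~\ref{thm:BFMT}(a) gives (ii)$\Rightarrow$(i). A speedable left-c.e.\ real $\beta$ satisfies condition (ii) of Theorem~\ref{thm:full}: it is not unpredictable, and if $1-\beta$ is left-c.e., then $1-\beta$ is computable and so not unpredictable either. This gives (iii)$\Rightarrow$(ii).

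Assume (i). If $\gamma$ is left-c.e., then (iii) is Lemma~\ref{lem:rK} below. If $\gamma$ is right-c.e., then (ii) follows by reflection at $1/2$. Otherwise $\gamma$ is itself fully d.c.e.\ speedable by Theorem~\ref{thm:full}.
\end{proof}

\begin{lemma}\label{lem:rK}
Every nonrandom left-c.e.\ real $\alpha$ is $\rK$-equivalent to a speedable left-c.e.\ real.
\end{lemma}

\begin{proof}
Computable reals are speedable by Theorem~\ref{thm:char}, so let $\alpha\in(0,1)$ be noncomputable. Fix a strictly increasing computable approximation $\seq{a_s}$ in $[0,1)$. Fix uniformly c.e.\ prefix-free sets $U_m$ such that $\sum_{\tau\in U_m}2^{-|\tau|}\le2^{-m}$ and each $U_m$ contains a prefix of $\alpha$.

We add a jump to the approximation when it enters an interval of this test. The intervals are thinned out so that a prefix of $\alpha$ determines the sum of the jumps to the same precision, up to a bounded amount of advice.

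\medskip\noindent{\bf Construction: }
We \emph{activate} strings in stages. When $\sigma$ is activated at stage $s$, let $m(\sigma)$ be the least $m>|\sigma|$ with $2^{-m}\le a_{s+1}-a_s$.

\emph{At stage $0$:} activate $\lambda$.

\emph{At stage $s>0$:} let $\sigma$ be the longest prefix of $a_s$ activated so far. If a prefix $\tau$ of $a_s$ has appeared in $U_{m(\sigma)}$ by stage $s$, activate $\tau$ and call it a \emph{child} of $\sigma$.

Let $F_s$ be the set of strings activated by the end of stage $s$, and let $F=\bigcup_sF_s$. Put
\[
b_s=\frac13\Bigl(a_s+\sum_{\tau\in F_s}2^{-|\tau|}\Bigr),\qquad\beta=\lim_sb_s .
\]

\medskip\noindent{\bf Verification: }
A child $\tau$ of $\sigma$ has length at least $m(\sigma)>|\sigma|$. So it extends $\sigma$ and was not activated earlier. The children of $\sigma$ form a prefix-free set of weight at most $2^{-|\sigma|-1}$. By induction, each generation is prefix-free. It follows that if $\sigma\prec\tau$ are both in $F$, then $\tau$ is a descendant of $\sigma$, and is activated later. Summing over the descendants of the minimal elements of $F$ that extend a string $\nu$, we obtain
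\[
\sum_{\tau\in F,\ \tau\succeq\nu}2^{-|\tau|}\le2\cdot2^{-|\nu|}.
\]
In particular, $\beta$ is a left-c.e.\ real in $(0,1)$. If $\nu$ is a common prefix of $a_s$ and $\alpha$, then every string activated after stage $s$ is comparable with $\nu$. Therefore
\begin{equation}\label{eq:rest}
\beta-b_s\le2^{-|\nu|}\quad\text{if $\nu\prec a_s$, $\nu\prec\alpha$, and no prefix of $\nu$ is activated after stage $s$.}
\end{equation}

The set $F$ contains infinitely many prefixes of $\alpha$. To see this, let $\sigma\in F$ be one, and let $\tau$ be the prefix of $\alpha$ in $U_{m(\sigma)}$. Consider a large stage $s$, so that $\tau\prec a_s$ and $\tau$ has appeared in $U_{m(\sigma)}$. Either $\tau$ is activated at this stage, or $a_s$ already extends a child of $\sigma$. That child must be $\tau$, as $U_{m(\sigma)}$ is prefix-free. In both cases $\tau\in F$.

If a prefix $\nu$ of $\alpha$ is activated at stage $s>0$, then $b_s-b_{s-1}\ge2^{-|\nu|}/3$, and \eqref{eq:rest} applies. Hence $\beta-b_s\le\frac34(\beta-b_{s-1})$ for infinitely many $s$, and $\beta$ is speedable.

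For all $s$ we have $\alpha-a_s\le3(\beta-b_s)$. So $\beta$ is noncomputable, and given $\beta\uh n$ we can find $s$ with $b_s\ge0.(\beta\uh n)$. Then $\alpha\in[a_s,a_s+3\cdot2^{-n}]$, and $K(\alpha\uh n\mid\beta\uh n)=O(1)$.

Conversely, given $\nu=\alpha\uh n$, find the first $s$ with $\nu\prec a_s$. We claim that at most one prefix of $\nu$ is activated from stage $s$ on. Otherwise some $\sigma$ is activated at a stage $t\ge s$ and has a child $\tau\preceq\nu$. Both $a_t$ and $a_{t+1}$ extend $\tau$, so $a_{t+1}-a_t<2^{-|\tau|}\le2^{-m(\sigma)}$, contrary to the choice of $m(\sigma)$. With one bit of advice we can therefore find $t\ge s$ such that no prefix of $\nu$ is activated after stage $t$. By \eqref{eq:rest}, $\beta\in[b_t,b_t+2^{-n}]$. Thus $K(\beta\uh n\mid\alpha\uh n)=O(1)$.
\end{proof}

\subsection{An obstruction to 0-speedability}

The next theorem shows that Lemma~\ref{lem:rK} is sharp. It also answers the second part of Question~\ref{q:schnorr}.

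\begin{theorem}\label{thm:schnorr}
There is a Schnorr random, speedable left-c.e.\ real that is not $\rK$-equivalent to any $0$-speedable left-c.e.\ real.
\end{theorem}

Call $\beta$ \emph{blockwise incompressible} if there are a constant $c$ and numbers $n_0<n_1<\cdots$ with $n_{k+1}-n_k\to\infty$ such that
\[
K(\beta\uh n\mid\beta\uh n_k)\ge n-n_k-c\qquad\text{whenever }n_k\le n\le n_{k+1}.
\]
The $n_k$ need not be computable. Such a real is irrational. By the triangle inequality for conditional complexity, the property is preserved under $\rK$-equivalence.

We use it as follows. Let $V_{x,j}$ be uniformly c.e.\ sets of extensions of strings $x$, with
\begin{equation}\label{eq:V}
\sum_{y\in V_{x,j}}2^{|x|-|y|}\le8\cdot4^{-j}.
\end{equation}
The conditional Kraft--Chaitin theorem gives $K(y\mid x)\le|y|-|x|-j+O(1)$ for $y\in V_{x,j}$, with a constant independent of $x$, $y$ and $j$. So there is a single $j$ such that
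\begin{equation}\label{eq:avoid}
\beta\uh n\notin V_{\beta\uh n_k,\,j}\qquad\text{whenever }n_k\le n\le n_{k+1}.
\end{equation}

\begin{lemma}\label{lem:block}
A blockwise incompressible left-c.e.\ real $\beta$ is not $0$-speedable.
\end{lemma}

\begin{proof}
It suffices to show that, for every left-c.e.\ approximation $\seq{b_s}$ of $\beta$, the ratios $(\beta-b_s)/(\beta-b_{s-1})$ are bounded away from $0$. Indeed, given a computable order $f$, put $s_0=0$ and $s_{i+1}=\max\{f(s_i),s_i+1\}$. For $s_i\le s<s_{i+1}$ we have $f(s)\le s_{i+2}$, and hence
\[
\frac{\beta-b_{f(s)}}{\beta-b_s}\ge\frac{\beta-b_{s_{i+2}}}{\beta-b_{s_i}} .
\]
The right side is a product of two such ratios for the approximation $\{b_{s_i}\}_{i\in\omega}$.

After deleting repetitions, we may assume that $\delta_s=b_s-b_{s-1}>0$ for all $s\ge1$. For any string $x$, all but the first $s\ge1$ with $b_s\in I_x$ also have $b_{s-1}\in I_x$. Therefore
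\[
\sum_{s\ge1,\ b_s\in I_x}\min\{\delta_s,|I_x|\}\le2|I_x| .
\]
For each such $s$ and each $j$, let $r=4^{-j}\min\{\delta_s,|I_x|\}$, and choose $m\ge|x|$ with $r\le2^{-m}<2r$. Enumerate into $V_{x,j}$ the at most two strings $y\succeq x$ of length $m$ for which $I_y$ meets $[b_s,b_s+r]$. These sets satisfy \eqref{eq:V}, so we can fix $j$ as in \eqref{eq:avoid}.

Write $x_k=\beta\uh n_k$ and $d_k=2^{-n_k}$. For $0<\varepsilon\le4^{-j}$ we have
\begin{equation}\label{eq:A}
\max\{\beta-b_s,\,d_{k+1}\}\ge\varepsilon\min\{\delta_s,d_k\}\qquad\text{whenever }b_s\in I_{x_k}.
\end{equation}
Otherwise the corresponding $r$ and $m$ satisfy $\beta\in[b_s,b_s+r]$ and $n_k\le m<n_{k+1}$, and $\beta\uh m$ violates \eqref{eq:avoid}. Next, $K(x0^i\mid x)=O(\log i)$, so there is $i$ such that $x_k0^i\not\prec\beta$ for all large $k$. Decreasing $\varepsilon$ if necessary, we get
\begin{equation}\label{eq:B}
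\beta-0.x_k\ge\varepsilon d_k\qquad\text{for all large }k.
\end{equation}

Let $s$ be large, and let $k$ be maximal with $b_s\in I_{x_k}$. Then $k$ is large too, so $d_k<\varepsilon d_{k-1}$. Since $\beta-b_s<d_k$, inequality \eqref{eq:A} for $k-1$ gives $d_k\ge\varepsilon\min\{\delta_s,d_{k-1}\}$, and thus $d_k\ge\varepsilon\delta_s$. Now \eqref{eq:A} for $k$ gives $\max\{\beta-b_s,d_{k+1}\}\ge\varepsilon^2\delta_s$. Finally $b_s<0.x_{k+1}$, so $\beta-b_s\ge\varepsilon d_{k+1}$ by \eqref{eq:B}. Altogether $\beta-b_s\ge\varepsilon^3\delta_s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schnorr}]
For a string $x$ and $L\ge1$, let $y(x,L)$ be the lexicographically least $y\succeq x1$ of length $|x|+L$ such that
\[
K(z\mid x)\ge|z|-|x|-2\qquad\text{for all $z$ with }x\preceq z\preceq y .
\]
It exists because the extensions $z$ of $x$ that violate this inequality cover at most $1/8$ of $I_x$. Define $y_s(x,L)$ in the same way from the stage $s$ upper approximation of $K$. These strings are computable, lexicographically nondecreasing in $s$, and eventually equal to $y(x,L)$.

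\medskip\noindent{\bf Construction: }
Let $x_0=\lambda$ and $L_0=1$. Given $x_k$ and $L_k$, put
\[
x_{k+1}=y(x_k,L_k),\qquad s_k=\min\{s\colon y_s(x_k,L_k)=x_{k+1}\},\qquad L_{k+1}=L_k+s_k+1 .
\]
Let $\alpha$ be the real with prefixes $x_0,x_1,\dots$, and put $n_k=|x_k|$.

\medskip\noindent{\bf Verification: }
To see that $\alpha$ is left-c.e., enumerate pairs starting from $(\lambda,1)$. From $(x,L)$, generate $(y_s(x,L),L+s+1)$ for each $s$ at which $y_s(x,L)$ takes a new value. All pairs $(x_k,L_k)$ are generated. The string in any other generated pair extends some $y_s(x_k,L_k)$ that is lexicographically smaller than $x_{k+1}$. So $\alpha$ is the supremum of $0.x$ over all generated pairs $(x,L)$.

By construction, $\alpha$ is blockwise incompressible. By Lemma~\ref{lem:block}, no left-c.e.\ real $\rK$-equivalent to it is $0$-speedable.

From $x_k$, $L_k$ and $x_{k+1}$ we can compute $s_k$ and $L_{k+1}$. Hence there is a selection rule, defined on all prefixes of $\alpha$, that selects exactly the $x_k$ among them. Each $x_k$ is followed by $1$, so $\alpha$ is speedable by Lemma~\ref{lem:pred}.

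Let $g$ be a computable function. If $s_k\le g(k)$, then $x_{k+1}=y_{g(k)}(x_k,L_k)$. Since $k<L_k$, this gives $L_k-2\le K(x_{k+1}\mid x_k)=O(\log L_k)$, which is false for large $k$. As $n_{k+2}>s_k$, it follows that $k\mapsto n_k$ dominates every computable function.

Now let $M$ be a total computable martingale with positive rational values. Let $V_{x,j}$ consist of the minimal $y\succeq x$ with $M(y)>4^jM(x)$. Kolmogorov's inequality gives \eqref{eq:V}. So by \eqref{eq:avoid} there is $j$ such that
\[
M(\alpha\uh n)\le4^{j(k+1)}M(\lambda)\qquad\text{whenever }n_k\le n\le n_{k+1}.
\]
For any computable order $h$, domination shows that $h(n_k)$ exceeds this bound for almost all $k$. Hence $\alpha$ is Schnorr random.
\end{proof}

\subsection{The size of a d.c.e.\ speed-up}

The complexity of $\gamma$ at precision $n$ is
\[
K_n(\gamma)=\min\{K(q)\colon q\in\mathbb Q,\ |\gamma-q|\le2^{-n}\}.
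\]
The effective Hausdorff dimension of $\gamma$ is $\dim\gamma=\liminf_nK_n(\gamma)/n\le1$; see Lutz and Mayordomo~\cite{LM}.

\begin{theorem}\label{thm:rate}
Let $\gamma$ be an irrational d.c.e.\ real.
\begin{enumerate}
\item[(a)] For every d.c.e.\ approximation $\seq{a_s}$ of $\gamma$ there is $C$ such that, for all $s$ and $n$, if $|\gamma-a_{s+1}|\le2^{-n}$ then $|\gamma-a_s|\le2^{-n}+C\,2^{-K_n(\gamma)}$.
\item[(b)] There is a d.c.e.\ approximation $\seq{a_s}$ of $\gamma$ such that, for every $n$ with $K_n(\gamma)\le n$, some $s$ satisfies $|\gamma-a_{s+1}|\le2^{-n}$ and $|\gamma-a_s|\ge2^{-K_n(\gamma)}$.
\end{enumerate}
\end{theorem}

If $\gamma$ is nonrandom, then $n-K_n(\gamma)$ is unbounded above. So (b) contains the strong $0$-speedability in Theorem~\ref{thm:BFMT}(a). Its proof refines the method of inserting detours from~\cite[Lemma~2.3]{BFMT}.

\begin{proof}
(a) The function $q\mapsto\sum_{s\colon a_{s+1}=q}|a_{s+1}-a_s|$ is lower semicomputable and has a finite sum. By the coding theorem it is at most $C2^{-K(q)}$ for some $C$. If $|\gamma-a_{s+1}|\le2^{-n}$, then $K(a_{s+1})\ge K_n(\gamma)$, so $|a_{s+1}-a_s|\le C2^{-K_n(\gamma)}$.

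(b) Fix a d.c.e.\ approximation $\{r_t\}_{t\in\omega}$ of $\gamma$. At stage $t$, first output $r_t$. Then consider each unused program $p$ of length at most $t$ on which the universal prefix-free machine halts within $t$ steps with a rational output $q$ such that $|r_t-q|<2^{-|p|+1}$. For each such $p$, output the three terms
\[
q+2^{-|p|+1},\quad q,\quad r_t
\]
and declare $p$ used. This detour adds at most $8\cdot2^{-|p|}$ to the variation. By Kraft's inequality the output has finite variation, so it is a d.c.e.\ approximation of $\gamma$.

Suppose that $K_n(\gamma)\le n$, and let $p$ be a program of length $K_n(\gamma)$ for a rational $q$ with $|\gamma-q|\le2^{-n}\le2^{-|p|}$. Then $p$ is eventually used, and the step from $q+2^{-|p|+1}$ to $q$ is as required.
\end{proof}

\begin{corollary}
For an irrational d.c.e.\ real $\gamma$, the minimum of
\[
\liminf_{s\to\infty}\frac{\log|\gamma-a_s|}{\log|\gamma-a_{s+1}|}
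\]
over all d.c.e.\ approximations $\seq{a_s}$ of $\gamma$ exists and equals $\dim\gamma$.
\end{corollary}

\begin{proof}
For large $s$, choose $n$ with $2^{-n-1}<|\gamma-a_{s+1}|\le2^{-n}$. By (a), the quotient is at least $(\min\{n,K_n(\gamma)\}-O(1))/(n+1)$. So the lower limit is at least $\dim\gamma$. If $\dim\gamma<1$, the approximation in (b) attains this value. If $\dim\gamma=1$, every d.c.e.\ approximation attains it, because the error decreases at infinitely many steps.
\end{proof}

\section{Speedability and partial computable randomness}\label{sec:pcr}

\begin{theorem}\label{thm:pcr}
\leavevmode
\begin{enumerate}
\item[(i)] Some partial computably random left-c.e.\ real is strongly $0$-speedable.
\item[(ii)] Some partial computably random left-c.e.\ real is neither random nor speedable.
\item[(iii)] Every speedable, partial computably random left-c.e.\ real is $0$-speedable.
\end{enumerate}
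\end{theorem}

Part (i) strengthens the Schnorr random example in~\cite{HJMS}. Part (ii) strengthens the result of~\cite{HJ} that nonrandomness does not imply speedability, and answers the first part of Question~\ref{q:schnorr}. We need a standard fact, which in particular shows that partial computably random reals are not $1$-predictable (compare~\cite[Theorem~15]{Tad}).

\begin{lemma}\label{lem:select}
Let $\alpha$ be partial computably random, and let $S$ be a selection rule that is defined on all prefixes of $\alpha$ and selects infinitely many of them. Then each nonempty string $w$ follows infinitely many selected prefixes in $\alpha$.
\end{lemma}

\begin{proof}
Otherwise, wait for a sufficiently long selected prefix, spread all capital evenly over the continuations of length $|w|$ other than $w$, and repeat. This martingale is defined along $\alpha$, and each round multiplies its capital by $2^{|w|}/(2^{|w|}-1)$.
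\end{proof}

\subsection{A biased copy of a random real}

Parts (i) and (ii) come from one construction, with rational parameters $0\le u<1/8<v\le3/8$. We read a random left-c.e.\ real $\Omega$ through a biased system of intervals, and choose each bias against a weighted sum of martingales. Such weighted sums are the usual tool for building partial computably random sequences (see~\cite[Section~7.4]{Nies}). The additional point here is that we can wait for the bets of a martingale while the approximation of $\Omega$ crosses the first eighth of the current interval. The randomness of $\Omega$ ensures that this is almost always long enough.

A \emph{block} is a string of length $3$. A \emph{node} is a concatenation $\tau$ of blocks, and its height is $h(\tau)=|\tau|/3$. For $z\in\{u,v\}$, define probabilities on blocks by
\[
w_z(001)=z,\qquad w_z(010)=w_z(011)=\tfrac12\bigl(\tfrac38-z\bigr),\qquad w_z(d)=\tfrac18\ \text{ for all other }d .
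\]
Fix a left-c.e.\ approximation $\seq{\Omega_s}$ of a random $\Omega\in(0,1)$. Fix an effective list $\{M_e\}_{e\in\omega}$ of the partial computable martingales with initial capital at most $1$, in which each martingale occurs infinitely often with the same stage-by-stage enumeration. We assume that if $M_e(\sigma)$ is defined by stage $s$, then so is $M_e$ on all prefixes of $\sigma$ and on their siblings. In formulas, undefined values count as $0$. With this convention, $M_e(\sigma0)+M_e(\sigma1)\le2M_e(\sigma)$ always holds.

\medskip\noindent{\bf Construction: }
We assign to each node $\tau$ a possibly empty interval $J_\tau=[\ell_\tau,r_\tau)$ and a set $A_\tau\subseteq\{0,\dots,h(\tau)\}$. Start with $J_\lambda=[0,1)$ and $A_\lambda=\{0\}$.

Given $J_\tau$ and $A_\tau$, let $s_\tau$ be the least $s$ with $\Omega_s\ge\ell_\tau+|J_\tau|/8$, if there is one. Let $B_\tau$ be the set of $e\in A_\tau$ for which $M_e(\tau000)$ is defined by stage $s_\tau$. If $s_\tau$ does not exist, let $B_\tau=\emptyset$. Put
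\[
D_\tau=\sum_{e\in B_\tau}16^{-e}\bigl(M_e(\tau001)-M_e(\tau01)\bigr),\qquad
z_\tau=\begin{cases}u&\text{if }D_\tau\ge0,\\ v&\text{otherwise.}\end{cases}
\]
Split $J_\tau$, in the lexicographic order of the blocks $d$, into intervals $J_{\tau d}$ of length $w_{z_\tau}(d)|J_\tau|$. Let
\[
A_{\tau000}=A_\tau\cup\{h(\tau)+1\},\qquad A_{\tau d}=B_\tau\cup\{h(\tau)+1\}\quad\text{for }d\ne000 .
\]
Let $X$ be the infinite sequence such that $\Omega\in J_\tau$ for all nodes $\tau\prec X$, and put $\alpha=0.X$.

\medskip\noindent{\bf Verification: }
Let $T$ be the least set of nodes that contains $\lambda$ and satisfies the following for each $\tau\in T$: the node $\tau000$ is in $T$, and if $s_\tau$ exists, then so is every $\tau d$ with $J_{\tau d}\ne\emptyset$. The data at $\tau000$ do not depend on $s_\tau$. If $s_\tau$ exists, then all values in $D_\tau$ are defined by that stage. Hence $T$ is c.e., and $J_\tau$ and $A_\tau$ can be computed from $\tau\in T$. The intervals of nodes in $T$ are nonempty.

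By induction on the height, $T$ contains every node $\tau$ with $J_\tau\ne\emptyset$ and $\ell_\tau<\Omega$. Indeed, if $\ell_{\tau d}<\Omega$ and $d\ne000$, then $s_\tau$ exists. These nodes include all nodes along $X$, and the others lie to the left of $X$. Consequently
\begin{equation}\label{eq:sup}
\alpha=\sup\{0.\tau\colon\tau\in T,\ \ell_\tau<\Omega\},
\end{equation}
and $\alpha$ is left-c.e.

\begin{lemma}\label{lem:bounded}
Let $N\colon T\to[0,\infty)$ be lower semicomputable, and suppose that
\begin{equation}\label{eq:super}
\sum_{d\colon\tau d\in T}w_{z_\tau}(d)\,N(\tau d)\le N(\tau)\qquad\text{for all }\tau\in T .
\end{equation}
Then $N$ is bounded on the nodes along $X$.
\end{lemma}

\begin{proof}
By Kolmogorov's inequality, the interiors of the intervals $J_\tau$ with $\tau\in T$ and $N(\tau)>2^k$ cover measure at most $2^{-k}N(\lambda)$. Their union is effectively open, uniformly in $k$. So for some $k$ it does not contain $\Omega$. As $\Omega$ is irrational, it is interior to $J_\tau$ for each node $\tau\prec X$.
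\end{proof}

\begin{lemma}\label{lem:Xpcr}
The sequence $X$ is partial computably random. In particular, $\alpha$ is irrational and $X$ is its expansion.
\end{lemma}

\begin{proof}
Let $M$ be a martingale in our list that is defined on all prefixes of $X$. Call $\tau\in T$ \emph{late} if $s_\tau$ exists and $M(\tau000)$ is not defined by stage $s_\tau$. We first show that only finitely many nodes along $X$ are late.

To test whether $\tau$ is late, search for the first stage at which $M(\tau000)$ is defined or which equals $s_\tau$. This test halts for every node $\tau\prec X$, because $\tau000\prec X$ if $s_\tau$ does not exist. Define a function $N_0$ on $T$ by $N_0(\lambda)=1$ and the following rules.
\begin{itemize}
\item If the test does not halt on $\tau$, then $N_0(\tau d)=0$ for all $d$.
\item If it halts and $\tau$ is not late, then $N_0(\tau d)=N_0(\tau)$ for all $d$.
\item If $\tau$ is late, then $N_0(\tau000)=0$, and $N_0(\tau d)=\frac87N_0(\tau)$ for $d\ne000$.
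\end{itemize}
This function is lower semicomputable and satisfies \eqref{eq:super}. A late node along $X$ is not followed by $000$, since $s_\tau$ exists. So each such node multiplies $N_0$ by $8/7$ along $X$, and by Lemma~\ref{lem:bounded} there are only finitely many.

Choose an index $e_0$ of $M$, with the same enumeration, that exceeds the heights of these late nodes. By induction, $e_0\in A_\tau$ for every node $\tau\prec X$ of height at least $e_0$. Now consider the lower semicomputable function
\[
N(\tau)=2^{-h(\tau)}+\sum_{e\in A_\tau}16^{-e}M_e(\tau)\qquad(\tau\in T).
\]
We check \eqref{eq:super} at a node $\tau$ of height $h$, with $z=z_\tau$. At each child, the new index $h+1$ contributes at most $16^{-h-1}8^{h+1}=2^{-h-1}$. Together with the first summand, this is at most $2^{-h}$. An index $e\in A_\tau\setminus B_\tau$ contributes only at the child $\tau000$, and $\frac18M_e(\tau000)\le M_e(\tau)$. For $e\in B_\tau$ we have
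\begin{align*}
\sum_dw_z(d)M_e(\tau d)&\le\tfrac18M_e(\tau000)+zM_e(\tau001)+\bigl(\tfrac38-z\bigr)M_e(\tau01)+\tfrac12M_e(\tau1)\\
&=M_e(\tau)+\bigl(z-\tfrac18\bigr)\bigl(M_e(\tau001)-M_e(\tau01)\bigr).
\end{align*}
So the left side of \eqref{eq:super} is at most $N(\tau)+(z-\frac18)D_\tau$, which is at most $N(\tau)$ by the choice of $z_\tau$.

By Lemma~\ref{lem:bounded}, $N$ is bounded on the nodes along $X$, and hence so is $M$. Between consecutive nodes, $M$ grows by a factor of at most $4$. Thus $M$ is bounded on all prefixes of $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pcr}}

\begin{proof}[Proof of (i)]
Take $u=0$ and $v=3/8$. Let $a_0=0$. For $s>0$, let $a_s$ be the maximum of $0$ and the values $0.\nu$, where $\nu$ ranges over the nodes enumerated into $T$ by stage $s$ that satisfy $\ell_\nu\le\Omega_s$. By \eqref{eq:sup}, this is a left-c.e.\ approximation of $\alpha$.

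Fix $k$. By Lemmas~\ref{lem:select} and~\ref{lem:Xpcr}, there are infinitely many nodes $\tau$ with $\tau010\,0^k\prec X$. For such a node, $J_{\tau010}\ne\emptyset$, so $z_\tau=u$ and $J_{\tau001}=\emptyset$. Any node $\nu$ with $0.\nu\in I_{\tau001}$ extends $\tau001$, and hence is not in $T$. So the approximation has no term in $I_{\tau001}$. For the least $s$ with $a_s\ge0.\tau010$, we get
\[
\alpha-a_s\le2^{-|\tau|-3-k}\qquad\text{and}\qquad\alpha-a_{s-1}\ge2^{-|\tau|-3}.
\]
As $k$ was arbitrary, $\alpha$ is strongly $0$-speedable.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $u=1/16$ and $v=3/16$. Then all probabilities $w_z(d)$ lie in $[1/16,3/16]$, and no $J_\tau$ is empty.

We first show that $\alpha$ is not random. Neither $w_u$ nor $w_v$ is uniform. So by the Cauchy--Schwarz inequality there is a rational $\kappa<1$ with $\sum_d\sqrt{w_z(d)/8}\le\kappa$ for both values of $z$. The function
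\[
N(\tau)=\kappa^{-h(\tau)}\bigl(2^{|\tau|}|J_\tau|\bigr)^{-1/2}
\]
satisfies \eqref{eq:super}. By Lemma~\ref{lem:bounded}, $2^{|\tau|}|J_\tau|$ tends to infinity along $X$. Hence each of the uniformly c.e.\ sets $U_k=\{\tau\in T\colon|J_\tau|\ge2^{k-|\tau|}\}$ contains a prefix of $X$. The intervals $J_\tau$ of the minimal nodes in $U_k$ are disjoint, so these nodes satisfy $\sum2^{-|\tau|}\le2^{-k}$. Thus $\alpha$ fails a \ml{} test.

To show that $\alpha$ is not speedable, we use that the first and last blocks always have probability $1/8$. This is the classical way of obtaining a doubling measure. Two lexicographically adjacent nodes of equal height have the form $\nu d(111)^i$ and $\nu d'(000)^i$. So the lengths of their intervals $J$ differ by a factor of at most $3$.

For a dyadic $a\in[0,1)$, let $G(a)=\ell_\tau$, where $\tau$ is any node with $0.\tau=a$. This is well defined and increasing in $a$. If $a<\alpha$, then $G(a)<\Omega$ and $\tau\in T$, so $G(a)$ can be computed from $a$. Moreover, $G(a)$ tends to $\Omega$ as $a$ increases to $\alpha$.

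Suppose that $\alpha$ is speedable. Take a strictly increasing approximation in $(0,1)$ as in Theorem~\ref{thm:MT} with $\rho=1/4$. For $s\ge1$, compute a dyadic $b_s\in(a_{s-1},a_s]$ with $a_s-b_s\le a_{s+1}-a_s$. Then $\alpha-a_s\le\alpha-b_s\le2(\alpha-a_s)$. Hence $\alpha-b_s\le b_s-b_{s-1}$ for infinitely many $s$.

For such an $s$, choose $h$ with $2\cdot8^{-h}\le b_s-b_{s-1}<16\cdot8^{-h}$. The interval $[b_{s-1},b_s)$ contains $I_\nu$ for some node $\nu$ of height $h$. The interval $[b_{s-1},\alpha]$ has length less than $32\cdot8^{-h}$, so it meets the intervals $I_\tau$ of at most $33$ consecutive nodes of height $h$, and $\nu$ is one of them. Therefore
\[
\Omega-G(b_{s-1})\le33\cdot3^{32}\,|J_\nu|\le33\cdot3^{32}\bigl(G(b_s)-G(b_{s-1})\bigr).
\]
So the values $G(b_s)$ form a speedable left-c.e.\ approximation of $\Omega$, contrary to Theorem~\ref{thm:MT}(b).
\end{proof}

\begin{proof}[Proof of (iii)]
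Now let $\alpha\in(0,1)$ be any speedable, partial computably random left-c.e.\ real. Take a strictly increasing approximation in $(0,1)$ as in Theorem~\ref{thm:MT} with $\rho=1/9$, and put $\delta_s=a_s-a_{s-1}$. Then $\alpha-a_s\le\delta_s/8$ for infinitely many $s$.

Choose $m_s$ with $\delta_s/4<2^{-m_s}\le\delta_s/2$, and let $\sigma_s=a_s\uh m_s$. Note that $0.\sigma_s>a_{s-1}$. We round $a_s$ by putting
\[
p_s=\begin{cases}0.\sigma_s&\text{if }a_s<0.\sigma_s1,\\ 0.\sigma_s+2^{-m_s}&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:select}, $\alpha$ is not $1$-predictable. So by Lemma~\ref{lem:cross}, for almost all $s$ in the second case $\sigma_s$ is not a prefix of $\alpha$, which means that $p_s<\alpha$. Hence there is $s_0\ge1$ such that $a_{s-1}<p_s<\alpha$ for all $s\ge s_0$. Also $p_s>a_s-2^{-m_s-1}$. If $s\ge s_0$ and $\alpha-a_s\le\delta_s/8$, it follows that $0<\alpha-p_s<2^{-m_s}$, that is, $p_s=0.(\alpha\uh m_s)$.

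Select $\sigma$ if some $s\ge s_0$ satisfies $m_s=|\sigma|$ and $p_s=0.\sigma$. Only indices with $a_{s-1}<0.\sigma$ need to be checked, so this rule is defined on all prefixes of $\alpha$. We have just seen that it selects infinitely many of them. By Lemma~\ref{lem:select} with $w=0^k$, for each $k\ge1$ there are infinitely many $s$ with
\[
\alpha-p_s\le2^{-m_s-k}\le2^{-k}(\alpha-a_{s-1}).
\]
Since $p_s<\alpha$, there is a computable order $f$ with $a_{f(s-1)}\ge p_s$ for all $s\ge s_0$. The approximation is $0$-speedable via $f$.
\end{proof}

\subsection{Dependence on the expansion}

The translate in Theorem~\ref{thm:char} cannot be omitted, since the real in Theorem~\ref{thm:pcr}(i) is speedable but not $1$-predictable. This has a consequence that does not mention speedability. Partial computable randomness in base $3$ is defined by martingales on ternary expansions.

\begin{corollary}
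There is a left-c.e.\ real $\alpha$ such that $\alpha$ is partial computably random and $\alpha+1/3$ is not. Moreover, partial computable randomness in base $2$ and in base $3$ differ, already for left-c.e.\ reals.
\end{corollary}

\begin{proof}
Let $\alpha$ be as in Theorem~\ref{thm:pcr}(i). By Theorem~\ref{thm:char} and Lemma~\ref{lem:select}, $\alpha+1/3$ is $1$-predictable, and hence not partial computably random in base $2$. The ternary expansions of the fractional parts of $\alpha$ and $\alpha+1/3$ differ only in the first digit. So both or neither are partial computably random in base $3$. In either case, one of them separates the two notions.
\end{proof}

In contrast, computable randomness does not depend on the base, by a theorem of Brattka, Miller and Nies~\cite{BMN}. For Kolmogorov--Loveland randomness, dependence on the base was recently shown by Kjos-Hanssen~\cite{KH}.

\end{document}
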